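# Wavevector multiplexed atomic quantum memory beyond the motional limit via row–column Doppler addressing

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal motion forces a wavevector multiplexed memory to trade modes for lifetime. After a time $T$, a gas of cross-section $A$ and thermal velocity $v_0$ retains about $M_0=A/(4\pi v_0^2T^2)$ transverse modes. We show theoretically that this limit can be exceeded by a factor quadratic in the optical depth OD. Trains of $n$ write and $n$ read pulses, interleaved with momentum kicks, rephase $n^2$ separate regions of wavevector space. We prove that the mode efficiencies of any passive single-pass memory in a freely moving gas, with one storage level and no light during storage, sum to at most $(\mathrm{OD}/4)^2M_0$. The protocol approaches this bound arbitrarily closely. With the parameters of the 665-mode experiment of Parniak et al., the model gives about 800 modes with $g^{(2)}_{\mathrm{S,AS}}>20$ after 0.5 ms, where standard operation retains 22.

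## Introduction

Quantum repeaters based on the Duan–Lukin–Cirac–Zoller (DLCZ) protocol [1] become faster when their memories hold many modes for the whole communication time [2]. Parniak et al. [3] obtained 665 modes from one cold atomic ensemble by resolving the wavevectors of Raman scattered photons, and kept nonclassical correlations for 50 µs. They identified the lifetime of spin waves with large wavevectors, along with phase matching, as the final limit on the mode number. This lifetime is set by thermal motion [4], and it also fixes the usable range of modes in later repeater designs [5].

One remedy is to confine the atoms in an optical lattice [6]. In a free gas, the spin-wave momentum can instead be removed by Raman kicks [7], or its effect cancelled by dressing [8], ac-Stark modulation [9], state mapping [10] or multi-photon addressing [11]. Each of these methods protects the neighbourhood of one wavevector, so it moves the set of surviving modes without enlarging it.

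Another line of work adds temporal modes. Controlled broadening gives a number of them linear in the optical depth [12], and Doppler dephasing has recently been used to separate time bins in a warm vapour [13]. Combined with the surviving transverse modes, such methods give a capacity of order $\mathrm{OD}\times M_0$. Steeper scalings have been found numerically for motionless atoms [14], but they do not account for the storage time.

Here we determine the optimal trade-off for a freely moving gas and find that it is of order $\mathrm{OD}^2\times M_0$. We give a protocol with this scaling and an upper bound with a sharp constant. The kicks are those of Ref. [7], and dephasing isolates successive pulses as in Ref. [13]. The new element is to apply the two along perpendicular axes during writing and reading, so that every *pair* of pulses acts as a separate memory. All results are analytical, and no experiment or simulation is reported.

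## Results

**Motional limit.** Consider a uniform slab of collisionless atoms with resonant intensity optical depth OD and rms velocity $v_0$ along each axis. Modes are counted per area $A$, with density $A\,d^2K/(2\pi)^2$ in the transverse wavevector $\mathbf K$. We introduce

$$\mathbf u=\mathbf v/v_0,\qquad \mathbf q=v_0T\,\mathbf K .$$

During storage an atom acquires the phase $e^{-i\mathbf q\cdot\mathbf u}$. Averaging over velocities multiplies the retrieval efficiency by $e^{-|\mathbf q|^2}$. The number of modes with $|\mathbf q|\le1$, which also equals the sum of $e^{-|\mathbf q|^2}$ over all modes, is

$$M_0=\frac{A}{4\pi v_0^2T^2}.\tag{1}$$

A general linear memory is described by its transfer operator $\mathcal T$, which maps light entering before $t=0$ to light leaving after $t=T$. Following Ref. [12], the mode efficiencies $\eta_i$ are its squared singular values, and they include both writing and reading. We denote by $M(\eta)$ the number of spatio-temporal modes with $\eta_i\ge\eta$.

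**Row–column addressing.** Suppose that the spin wave receives a transverse momentum $\mathbf Q$, which is taken back after a short time $\delta t$. Its wavevector is restored, but each atom keeps the phase $e^{-i\mathbf Q\cdot\mathbf v\delta t}$. A pair of kicks therefore realizes either of the operations

$$U_x=e^{i\Delta u_x},\qquad U_y=e^{i\Delta u_y},\qquad \Delta=Qv_0\delta t,$$

on all stored modes at once. The protocol has three steps.

1. Apply $n$ short Raman write pulses, with $U_x$ between consecutive ones. Label them $m=n-1,\dots,0$ in order of time.
2. Leave the atoms in the dark for a time $T$.
3. Apply $n$ short read pulses $l=0,\dots,n-1$, with $U_y$ between consecutive ones.

An excitation written by pulse $m$ reaches read pulse $l$ with the phase

$$\exp[-i(\mathbf q-\mathbf q_{ml})\cdot\mathbf u],\qquad \mathbf q_{ml}=\Delta\,(m,l).\tag{2}$$

It is thus rephased if $\mathbf q$ lies near $\mathbf q_{ml}$. Each write pulse serves one column of this square grid, and each read pulse serves one row. For large $\Delta$ the excitation is dephased during all other pulses, which affect it only through spontaneous scattering. One more pair of kicks during storage centres the grid on the optical axis. The counting resembles that of the Mills cross antenna [15], in which two linear arrays resolve a two-dimensional set of directions.

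Let each pulse have collective coupling strength $D$. Scattering then reduces the stored amplitude by $e^{-a}$ per pulse, with

$$a=2D/\mathrm{OD}.$$

Let $\bar\eta(D)$ be the best efficiency of one write–read pair without motion or scattering. It behaves as $D^2$ for small $D$ and tends to 1 for large $D$. For every wavevector at distance $r=|\mathbf q-\mathbf q_{ml}|$ from a grid point, there is a temporal mode whose efficiency satisfies (see Methods)

$$\sqrt{\eta}\ \ge\ e^{-(m+l)a}\left[e^{-2a}\sqrt{\bar\eta(D)}\;e^{-r^2/2}-4\zeta\right],\qquad \zeta=\sum_{j\ge1}e^{-j^2\Delta^2/2}.\tag{3}$$

The term $4\zeta$ bounds the crosstalk from all other pulses, independently of $n$. Discs $r\le\rho$ with $\rho\le\Delta/2$ do not overlap, and together they contain

$$M=n^2\rho^2M_0\tag{4}$$

modes. The scattering loss depends on the sum of the two pulse numbers, while the mode number depends on their product. At fixed loss, $n$ can therefore grow in proportion to OD and $M$ in proportion to $\mathrm{OD}^2$.

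**Capacity bound.** We now ask whether other controls could do better. Let the atoms move freely, with density $F(z,\mathbf x,\mathbf v)$ in position and transverse velocity, and let $\sigma$ be their resonant absorption cross-section. Light crosses the cloud once during writing and once during reading. The controls may be any linear, passive operations, with arbitrary dependence on time, position and velocity. This class covers electromagnetically induced transparency, Raman and gradient echo storage, and spin-wave phase modulation.

If the excitation occupies one storage level and is decoupled from light for $0<t<T$, then

$$\sum_i\eta_i\ \le\ \left[\frac{\sigma}{4T}\int dz\left(\int d^2x\,d^2v\,F^2\right)^{1/2}\right]^2 .\tag{5}$$

Free flight conserves the integral of $F^2$, so equation (5) also applies to an expanding cloud. For a uniform thermal gas it becomes

$$\sum_i\eta_i\ \le\ \left(\frac{\mathrm{OD}}{4}\right)^2M_0 .\tag{6}$$

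With $s$ storage levels the right-hand side is multiplied by $s$.

Leaving a far-detuned Raman control on during storage helps little. If the accumulated scattering exponent is at most $a_s$ for every atom, the bound is multiplied by $1+2a_s$. Under uniform illumination no mode is more efficient than $e^{-2a_s}$. The bound on $M(\eta)$ then grows by at most a factor $1+\ln(1/\eta)$.

**Optimal scaling.** Row–column addressing shows that equation (6) is sharp. For every optical depth,

$$\sup\sum_i\eta_i=\left(\frac{\mathrm{OD}}{4}\right)^2M_0 ,\tag{7}$$

where the supremum is over the protocols covered by equation (6). It is approached with many weak pulses, so the individual modes are then inefficient.

The quadratic scaling nevertheless holds at high efficiency. For every $0<\eta<1$ there is a constant $c_\eta>0$, depending only on $\eta$, such that for all sufficiently large OD the best protocol has

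$$c_\eta\,\mathrm{OD}^2M_0\ \le\ M(\eta)\ \le\ \frac{\mathrm{OD}^2M_0}{16\,\eta}.\tag{8}$$

At a fixed number of modes and fixed efficiency, the optimal storage time is therefore proportional to $\mathrm{OD}\sqrt{A/M}/v_0$.

**Nonclassical photon pairs.** The same sequence works when the spin waves are created by spontaneous Raman scattering, as in Ref. [3]. A Stokes (S) photon detected during pulse $m$ is accepted if its spin wave belongs to column $m$. Its wavevector then identifies the read pulse $l$ that will release the anti-Stokes (AS) photon. Counter-propagating write and read beams on the same optical line phase match every $\mathbf K$, because the kicks add no net momentum.

Let $p\ll1$ be the S emission probability per mode and pulse. We take equal cross-sections for the S and AS transitions and work to first order in the write intensity. With $\mathcal J=J_0^2(2\sqrt D)+J_1^2(2\sqrt D)$, define

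$$b(r)=e^{-a}\sqrt{1-\mathcal J}\;e^{-r^2/2}-2\zeta .$$

Wherever $b>0$, the heralded retrieval efficiency and the cross-correlation obey

$$\chi\ge e^{-2al}\,b(r)^2,\qquad g^{(2)}_{\mathrm{S,AS}}\ \ge\ 1+\frac{b(r)^2}{p\,(1+2\zeta+2na)} .\tag{9}$$

The term $2na$ is the noise from unheralded excitations left by all the write pulses. Such noise is the known obstacle to temporal multiplexing of DLCZ memories [16–18]. Here it remains constant when $n$ grows in proportion to OD.

The pair yield is also optimal. If writing excites each atom with probability at most $f\ll1$, the mean number of retrieved pairs per shot cannot exceed $f(\mathrm{OD}/4)^2M_0$. The protocol approaches this value with weak read pulses.

**Expected performance.** We evaluate these formulas for the parameters of Ref. [3]:

- The optical depth is 40.
- The temperature of 22 µK gives $v_0=4.6$ cm s⁻¹. Ref. [3] quotes a smaller velocity, and we use the less favourable value that follows from the temperature.
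- The 665 modes in a square of side 420 mm⁻¹ correspond to $A=0.149$ mm².
- The reported detection probability and efficiency give $p\approx5\times10^{-3}$.

At $T=0.5$ ms, equation (1) gives $M_0\approx22$. We choose $n=6$, $\Delta=3$, $\rho=1$ and $2\sqrt D=2.405$, the first zero of $J_0$. Then $a=0.0723$, $\zeta=0.0111$, $1-\mathcal J=0.73$ and $b(1)=0.46$.

The memory now holds about 800 modes. By equation (9), each has $g^{(2)}_{\mathrm{S,AS}}\ge23$ and $\chi\ge0.10$, and the mean of $\chi$ exceeds 0.26. Standard operation keeps this many modes within $|\mathbf q|\le1$ for only 83 µs. With counter-propagating kick beams, each displacement takes 4 µs.

An optical depth close to 200 has been reached in a similar apparatus [9]. At $\mathrm{OD}=200$ and $n=30$, the same bounds on $\chi$ and $g^{(2)}_{\mathrm{S,AS}}$ hold for about 5,000 modes after 1 ms, compared with $M_0\approx6$.

## Discussion

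We have shown that the product $MT^2$ of a memory in a free gas can be raised by a factor of order $\mathrm{OD}^2$, and that no protocol in the stated class does better. This is one power of OD beyond the combination of momentum freezing with temporal multiplexing. Equation (5) identifies the resource responsible as the density of atoms in transverse phase space.

The protocol has costs. Different columns must be written in different time bins, and rows are retrieved in sequence. This suits heralded entanglement generation, but it does not store an arbitrary image arriving in a single pulse. The constant $c_\eta$ obtained below is small near $\eta=1$, and we have not determined its optimal value.

The numerical examples are predictions for an ideal slab. They omit imperfect kicks, technical noise and the finite width of the cloud. The first needs angles up to 47 mrad along each axis, compared with about 26 mrad in Ref. [3], and the second needs about 7°. Both therefore favour a shorter and wider cloud. The small longitudinal wavevector $K^2/2k$ adds dephasing, which costs the outermost modes of the first example less than 15% of their efficiency. Since it is the sum of a column term and a row term, it can be cancelled at the grid points by tilting the kicks.

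Cavities, traps, lattices and buffer gases lie outside our assumptions and can evade the bound. The same is true of solid-state memories, in which more than 8,000 modes have been stored experimentally [19]. The present scheme is most relevant where confinement is difficult, as in released clouds, Rydberg ensembles and warm vapours without buffer gas.

## Methods

**Light–atom model.** We use the linearized paraxial Maxwell–Bloch equations [20] for moving atoms. An atom follows the transverse trajectory $\mathbf x_0+\mathbf vt$. Its displacement along $z$ is neglected on the scale of the cloud length $L$, as is the transit time of light.

Let $\psi$ be the vector of excitation amplitudes of an atom, and let $|E|^2$ be the photon flux density. Then

$$\partial_zE=\frac{i}{2k}\nabla_\perp^2E+i\kappa\int d^2v\,F\,c\psi,\qquad \dot\psi=-\mathcal L\psi+i\kappa\,c^\dagger E,\tag{10}$$

with $\kappa^2=\sigma/2$. The integral runs over atoms at the given point, and in the second equation $E$ is evaluated on the trajectory. The row vector $c$ and the matrix $\mathcal L$ describe the controls and may differ from atom to atom. Spontaneous emission requires

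$$\mathcal L+\mathcal L^\dagger\ge2c^\dagger c .\tag{11}$$

For a resonant $\Lambda$ system, $c\psi$ is the optical coherence times the square root of its decay rate. For far-detuned Raman coupling, $\psi$ is the spin coherence, $c$ is proportional to the control amplitude, and $\mathrm{Re}\,\mathcal L=|c|^2$ [21].

A kick multiplies the spin coherence by $e^{i\mathbf Q\cdot\mathbf x}$. For plane waves, recoil adds only a velocity-independent phase.

**Single pulse.** In the slab, each $\mathbf K$ evolves independently. The diffraction phase $e^{-iK^2z/2k}$ can be absorbed into the spin wave, because $\mathbf K$ is the same during every pulse. We treat both pulse trains as instantaneous. For the bounded set of wavevectors used, the resulting error vanishes with $|\mathbf K|v_0$ times their duration.

Rescale $z$ and the pulse time $\tau$ to $[0,1]$, with $d\tau\propto|c|^2dt$. The normalized spin wave $S(z,\mathbf u)$ is square integrable with the Maxwell weight. Let $\Pi$ be the velocity average, which is an orthogonal projector. Equation (10) becomes

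$$\partial_zE=i\sqrt D\,\Pi S,\qquad \partial_\tau S=i\sqrt D\,E-aS,\tag{12}$$

where $a=\int|c|^2dt$ and $D=a\,\mathrm{OD}/2$.

Its solution is standard [22]. The write operator $W$ and the read operator $R$ have the kernels

$$W(z,\tau)=i\sqrt D\,e^{-a(1-\tau)}J_0\big(2\sqrt{Dz(1-\tau)}\big),\qquad R(\tau,z)=i\sqrt D\,e^{-a\tau}J_0\big(2\sqrt{D\tau(1-z)}\big).$$

Both are contractions. With no incoming light, a pulse acts on the atoms as $e^{-a}P$, where

$$P=1-(1-G)\Pi,\qquad G=e^{-DV},\qquad (V\phi)(z)=\int_0^z\phi(z')\,dz' .$$

The operators $G$ and $P$ are contractions as well.

Define $\bar\eta(D)=\|RW\|^2$ at $a=0$. The exponentials in the kernels are at least $e^{-a}$, so in general $\|RW\|\ge e^{-2a}\sqrt{\bar\eta}$. For small $D$ the Bessel functions are $1+O(D)$, which gives $\bar\eta=D^2[1+O(D)]$.

For large $D$, note that at $a=0$ the pulse acts unitarily on light and atoms together. Hence $R^\dagger R=1-G^\dagger G$ and $WW^\dagger=1-GG^\dagger$. For the uniform wave $\phi=1$ we have $G\phi=J_0(2\sqrt{Dz})$, and by reflection $\|G\phi\|^2=\|G^\dagger\phi\|^2=\mathcal J$. It follows that

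$$\sqrt{\bar\eta}\ \ge\ \big|\langle\phi,(1-G^\dagger G)(1-GG^\dagger)\phi\rangle\big|\ \ge\ 1-3\mathcal J\ \xrightarrow[D\to\infty]{}\ 1 .$$

With scattering included, we also obtain $\|R\phi\|^2\ge e^{-2a}(1-\mathcal J)$.

**Pulse trains.** Let $e$ and $e'$ be the normalized input and output modes that realize $\|RW\|$. Put $\varphi=We$ and $\tilde\varphi=R^\dagger e'$. Both are independent of velocity and have norm at most 1. The amplitude for writing at pulse $m$ and reading at pulse $l$ is

$$e^{-(m+l)a}\,\big\langle(P^\dagger U_y^\dagger)^l\tilde\varphi,\ e^{-i\mathbf q\cdot\mathbf u}(PU_x)^m\varphi\big\rangle .\tag{13}$$

We use the telescoping identity

$$(PU_x)^m-U_x^m=\sum_{j=1}^m(PU_x)^{m-j}(P-1)U_x^j$$

together with

$$\|(P-1)U_x^j\varphi\|\le2\|\Pi U_x^j\varphi\|\le2e^{-j^2\Delta^2/2}.$$

Replacing $P$ by 1 thus changes the right-hand vector in equation (13) by at most $2\zeta$ in norm. The same holds for the left-hand vector, so the scalar product changes by at most $4\zeta$. With $P=1$, the scalar product is $\|RW\|$ times the Gaussian average of the phase (2), which is $e^{-r^2/2}$. This proves equation (3).

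Modes with different $\mathbf K$ are orthogonal at both input and output. Each disc holds $\rho^2M_0$ of them, which gives equation (4).

**Proof of the bound.** Equations (10) and (11) imply

$$\partial_z\int d^2x\,|E|^2+\partial_t\int d^2x_0\,d^2v\,F|\psi|^2\le0 .$$

The atoms start unexcited, so the number of photons crossing any plane is at most the number sent in. Hence $E(z)=\mathcal E_zE(0)$, where $\mathcal E_z$ is a contraction on functions of $(\mathbf x,t)$.

Choose an output mode $\tilde E(L)$ supported at $t>T$, and propagate it backwards with the adjoint equations

$$-\partial_z\tilde E=-\frac{i}{2k}\nabla_\perp^2\tilde E-i\kappa\int d^2v\,F\,c\tilde\psi,\qquad -\dot{\tilde\psi}=-\mathcal L^\dagger\tilde\psi-i\kappa\,c^\dagger\tilde E .$$

These have the same passive form as equation (10). Therefore $\tilde E(z)=\tilde{\mathcal E}_z\tilde E(L)$, with another contraction. For backward readout after a dark interval, the direction of $z$ is reversed in the read stage and nothing else changes.

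Direct substitution gives

$$\partial_z\int d^2x\,\tilde E^*E+\partial_t\int d^2x_0\,d^2v\,F\tilde\psi^\dagger\psi=0 .$$

Integrating over the cloud and over $t>t_0$, for any $t_0\in[0,T]$, we obtain

$$\langle\tilde E(L),\mathcal TE(0)\rangle=\int dz\,d^2x_0\,d^2v\,F\,\tilde\psi^\dagger(t_0)\psi(t_0).\tag{14}$$

Let $U(t',t)$ be the single-atom propagator generated by $-\mathcal L$, and let $h(t',t)=c(t')U(t',t)c^\dagger(t)$. Solving the atomic equations in terms of the exact fields gives

$$\tilde\psi^\dagger(t_0)\psi(t_0)=-\kappa^2\iint_{t<t_0<t'}dt\,dt'\;\tilde E^*(t')\,h(t',t)\,E(t).$$

We average equation (14) over $t_0\in[0,T]$. This introduces a weight $w(t,t')$, equal to the fraction of $[0,T]$ lying between $t$ and $t'$. It satisfies $w\le(t'-t)/T$.

Exactly one trajectory passes through $\mathbf x$ at time $t$ and through $\mathbf x'$ at time $t'$. The Jacobian is $d^2x\,d^2x'=(t'-t)^2d^2x_0\,d^2v$. Consequently,

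$$\mathcal T=\int dz\;\tilde{\mathcal E}_z^\dagger\mathcal B_z\mathcal E_z,\qquad \mathcal B_z(\mathbf x',t';\mathbf x,t)=-\frac{\kappa^2\,w\,F\,h}{(t'-t)^2},$$

with $F$ and $h$ taken on that trajectory. No expansion in the optical depth has been made, since all multiple scattering is contained in the two contractions.

Changing variables back, we find for the Hilbert–Schmidt norm

$$\|\mathcal B_z\|_2^2=\kappa^4\iint dt\,dt'\frac{w^2}{(t'-t)^2}\int d^2x_0\,d^2v\,F^2|h|^2\ \le\ \frac{\kappa^4I}{T^2}\int d^2x_0\,d^2v\,F^2,\tag{15}$$

where $I$ is the supremum over atoms of $\iint_{w>0}|h|^2dt\,dt'$. Contractions do not increase this norm, so

$$\sum_i\eta_i=\|\mathcal T\|_2^2\le\Big(\int dz\,\|\mathcal B_z\|_2\Big)^2 .\tag{16}$$

It remains to bound $I$. For dark storage, $c=0$ on $[0,T]$, and $U(T,0)$ is a contraction of rank at most $s$. We write

$$h=\alpha(t')\,U(T,0)\,\beta(t),\qquad \alpha=c(t')U(t',T),\qquad \beta=U(0,t)c^\dagger(t).$$

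Equation (11) gives $\partial_{t'}(U^\dagger U)\le-2\alpha^\dagger\alpha$ for $U=U(t',T)$, and $\partial_t(UU^\dagger)\ge2\beta\beta^\dagger$ for $U=U(0,t)$. Thus $\int\alpha^\dagger\alpha\,dt'\le\tfrac12$ and $\int\beta\beta^\dagger dt\le\tfrac12$ as matrices. Therefore

$$I\le\tfrac14\|U(T,0)\|_2^2\le s/4 .$$

Setting $s=1$ in equations (15) and (16) proves equation (5). The Maxwell distribution has squared integral $1/(4\pi v_0^2)$, which gives equation (6).

For Raman coupling that stays on during storage, with light travelling in one direction,

$$|h|^2\le|c(t)|^2|c(t')|^2\exp\Big(-2\int_t^{t'}|c|^2\Big).$$

Times $t<0$ contribute at most $1/4$ to $I$, and times $0<t<T$ at most $a_s/2$, where $a_s$ bounds $\int_0^T|c|^2dt$. Hence $I\le(1+2a_s)/4$. Under uniform illumination the stored probability decays at a rate of at least $2|c|^2$, so $\eta_i\le e^{-2a_s}$.

If the controls also depend on an independently distributed label, such as $v_z$, then $\mathcal B_z$ is averaged over that label and the bound is unchanged. For an unbounded slab the proof holds per unit area, with $\|\mathcal T\|_2^2$ replaced by $A\int d^2K\,\|\mathcal T_{\mathbf K}\|_2^2/(2\pi)^2$.

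**Mode counting.** To prove equation (7), we sum the square of equation (3) over the discs and let $\Delta\to\infty$. This gives

$$\sup\sum_i\eta_i\ \ge\ M_0\,(1-e^{-\rho^2})\,e^{-4a}\,\bar\eta(D)\left(\frac{1-e^{-2na}}{1-e^{-2a}}\right)^2 .$$

Now let $\rho,n\to\infty$, and then $D\to0$. Since $\bar\eta/D^2\to1$ and $2a=4D/\mathrm{OD}$, the right-hand side tends to $(\mathrm{OD}/4)^2M_0$.

For equation (8), put $\epsilon=1-\sqrt\eta$ and choose:

- $D$ with $\sqrt{\bar\eta(D)}\ge1-\epsilon/4$;
- $\rho^2=\epsilon/2$;
- $\Delta\ge2\rho$ with $4\zeta\le\epsilon/4$;
- $n=\lfloor\epsilon\,\mathrm{OD}/16D\rfloor$, so that $2na\le\epsilon/4$.

By equation (3), every mode in the discs has amplitude at least $(1-\epsilon/4)^3-\epsilon/4\ge\sqrt\eta$. For $\mathrm{OD}\ge16D/\epsilon$, equation (4) gives the lower bound with $c_\eta=\epsilon^3/(2048D^2)$. The upper bound follows from $\eta M(\eta)\le\sum_i\eta_i$.

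**Pair correlations.** To first order in the write intensity, an atom emits an S photon into the paraxial field with amplitude $\kappa c_w(t)$. Its total excitation probability, including emission in all directions, is $f=2\int|c_w|^2dt$. For $n$ equal pulses this gives $p=f\,\mathrm{OD}/4n$.

A photon detected during pulse $m$ heralds the uniform wave $\phi$, which leaves the write train as $\phi_m=U_x^m\phi$. In equation (13) we take $e'\propto R\phi$. Only the read train causes crosstalk at this order, so the error is at most $2\zeta$. This proves the bound on $\chi$ in equation (9).

Without heralding, the atomic covariance for each $\mathbf K$ is

$$f\cdot1+p\sum_m|\phi_m\rangle\langle\phi_m| .$$

We count all AS photons emitted during read pulse $l$. The first term contributes at most $e^{-2al}f\|R\|_2^2\le e^{-2al}fD$, because $|J_0|\le1$.

The read train never displaces $u_x$, so only the $u_x$-average of each state in the second term can radiate. That term therefore contributes at most $p\,e^{-2al}\sum_me^{-(q_x-m\Delta)^2}$. The sum is bounded by the norm of the Gram matrix $e^{-(m-m')^2\Delta^2/2}$, which is at most $1+2\zeta$. Since $fD=2nap$, the mean AS photon number obeys

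$$N_{\mathrm{AS}}\le p\,e^{-2al}(1+2\zeta+2na).$$

Gaussian moment factorization gives $g^{(2)}_{\mathrm{S,AS}}=1+\chi/N_{\mathrm{AS}}$, which completes the proof of equation (9).

Finally, the first-order two-photon amplitude has the same form as $\mathcal T$, with $\beta$ replaced by $c_w$ and $\mathcal E_z$ by free propagation. Its squared norm is the mean number of retrieved pairs. Now $I\le f/4$, so this number is at most $f(\mathrm{OD}/4)^2M_0$. For large $\Delta$ and $\rho$, the protocol yields at least

$$np\,M_0\,e^{-2a}(1-\mathcal J)\,\frac{1-e^{-2na}}{1-e^{-2a}}$$

pairs. Since $1-\mathcal J=D+O(D^2)$, this tends to the same value as $D\to0$ with $na\to\infty$.
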